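\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\op}{\oplus}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\GL}{GL}
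\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\diag}{diag}

\title[Indecomposable summands of cohomology]
{Indecomposable Summands of the Cohomology of the Extraspecial
$p$-Group over the Double Burnside Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an odd prime $p$, write $E$ for the extraspecial group of order
$p^3$ and exponent $p$. Hida and Yagita found the composition factors
of $H^*(E,\Fp)$ over the double Burnside algebra. We determine the
module itself, by decomposing $H^n(E,\Fp)$ into explicit
indecomposable modules for every $n$ and every odd $p$. The summands
have dimension at most $3p+4$. Their multiplicities depend on the sum
of the $p$-adic digits of $\lceil n/2\rceil$, which the composition
factors do not detect. For the extraspecial groups of exponent $p$
and larger order, we determine $H^n$ up to a direct summand of
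relative dimension $O(1/n)$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is an odd prime, $k=\Fp$ and $E=p_+^{1+2}$. The double
Burnside algebra $A_p(E,E)$ of right free bisets acts on
$H^n=H^n(E,k)$, and its simple modules index the stable summands of
$BE$ (see \cite{DP}). Hida and Yagita \cite{HY1} computed the
composition factors of $H^*(E)=(k\ot H^*(E,\bZ))/\sqrt{0}$. In
\cite{HY2} they passed to the full mod $p$ cohomology.

To recall their result, put $M_m=k\ot H^{2m}(E,\bZ)$ and let $N_m$ be
its nilpotent part, so that $M_m/N_m=H^{2m}(E)$. Let $I_m$ be the part
of degree $2m$ of the ideal $(y_1v,y_2v)H^*(E)$, in the notation of
section 2. By \cite[Theorem 1.1]{HY2}, for $m\geq1$ the modules
$H^{2m}$ and $H^{2m-1}$ have the same composition factors as
\begin{equation}\label{eHY}
H^{2m}(E)\op N_m\op I_{m+p}\qquad\mbox{and}\qquad
H^{2m}(E)\op N_m\op I_{m+p-1}
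\end{equation}
respectively. Composition factors of the even integral cohomology of
other groups of rank two are studied in \cite{HY3}. These results do
not determine the extensions between the factors. Our main theorem
determines $H^n$ up to isomorphism.

\begin{thm}\label{tmain}
Let $m\geq1$. The following hold for $A_p(E,E)$-modules.\\
{\rm(1)} $H^{2m}\cong M_m\op I_{m+p}$, unless $p=3$ and
$m\equiv1\bmod3$.\\
{\rm(2)} $H^{2m-1}\cong M_m\op I_{m+p-1}$, unless $p$ divides $m$.\\
{\rm(3)} The decompositions of $I_m$ and $M_m$ into indecomposable
modules are given by Theorems \ref{tI} and \ref{tM}. Those of $H^n$
in the cases excluded from {\rm(1)} and {\rm(2)} are given by Theorems
\ref{t3} and \ref{todd}.\\
{\rm(4)} Every indecomposable summand of $H^*(E,k)$ has dimension at
most $3p+4$, and this bound is attained.
\end{thm}

The answer is expressed through the expansion
\begin{equation}\label{edig}
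m=pj+\de,\quad j=\nu(p-1)+\al,\qquad 0\leq\de\leq p-1,\quad
0\leq\al\leq p-2,
\end{equation}
and the sum $\sigma(m)$ of the digits of $m$ in base $p$. We keep this
notation throughout.

\begin{cor}\label{cmain}
{\rm(1)} Let $n=2m$ or $2m-1$. Then $H^n$ fails to be isomorphic to
the corresponding module in \eqref{eHY} exactly in the following cases:
\begin{itemize}
\item[(a)] $2\leq\de\leq p-2-\al$;
\item[(b)] $n$ is odd and $\de=0$;
\item[(c)] $n$ is even, $p=3$ and $\de=1$.
\end{itemize}
{\rm(2)} There is an indecomposable module of dimension $p+2$ which
is a summand of $H^n$ if and only if $n=2p^e$ for some $e\geq1$.
\end{cor}

So the multiplicities of indecomposable summands need not have
rational generating functions, although those of composition factors
do by \cite{HY2}.

Part of the method applies to the extraspecial group $E_r$ of order
$p^{1+2r}$ and exponent $p$, without any knowledge of its cohomology
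ring. Consider the $k$-valued functions on the conjugacy classes of
monomorphisms $(\bZ/p)^{r+1}\to E_r$. Those which are homogeneous of
degree $i$ form an $A_p(E_r,E_r)$-module $\cG_i$ (see section 6).

\begin{thm}\label{tlarge}
Fix $r\geq1$. As $A_p(E_r,E_r)$-modules,
$$H^n(E_r,k)\cong Z_n\op
\bigoplus_{0\leq e\leq r+1,\ e\equiv n\ (2)}
\cG_{(n+e)/2}^{\,\op\mu(n,e)},$$
where $\dim Z_n=O(n^{r-1})$ and
$$\mu(n,e)=\binom{r+1}{e}\frac{(n/2)^r}{r!\,|\PGL_{r+1}(k)|}
+O(n^{r-1}).$$
\end{thm}

For $r\geq2$ we do not determine the remainder $Z_n$.

The proof of Theorem \ref{tmain} restricts classes to the maximal
subgroups of $E$, as in \cite{HY1}. This reduces the problem to one
linear operator $T$, the Hecke operator of Carter and Lusztig
\cite{CL} for $\GL_2(k)$. We find a basis in which $T$ sends each
vector to a multiple of a basis vector. The corresponding modules for
$\bZ/p\times\bZ/p$, the symmetric powers over the monoid of $2\times2$
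matrices, were studied by Glover \cite{Gl}, and digit sums are known
to govern the submodule generated by the power of a linear form
\cite{BG}. For a finite group acting on a polynomial ring over $k$,
Karagueuzian and Symonds \cite{KS} proved that only finitely many
indecomposable summands occur. Asymptotic results in that setting go
back to Bryant \cite{Br}; see also \cite{Sy}.

Section 2 describes the action of $A_p(E,E)$ in terms of $T$. Parts
(1) and (2) of Theorem \ref{tmain} are proved in section 3, and the
indecomposable summands are found in section 4. Section 5 treats the
remaining degrees for $p=3$ and completes the proofs of Theorem
\ref{tmain} and Corollary \ref{cmain}. Theorem \ref{tlarge} is proved
in section 6.

\section{Preliminary results on $H^*(E,\Fp)$}

Let $a,b$ generate $E$, and put $c=[a,b]$, $A=\la a,c\ra$ and
$V=E/\la c\ra$. We write $z=(z_1,z_2)\in V$ in the basis $a,b$. The
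group $G=\Out(E)$ is $\GL(V)$, and it acts on $\la c\ra$ by the
determinant. For $z\neq0$, let $\iota_z:A\to E$ send $a$ to a lift of
$z$ and fix $c$. This map is well defined up to conjugacy. We write
$\res$ and $\Tr$ for restriction and transfer between $E$ and $A$.

Let $x,s\in H^1(A,k)$ be dual to $a,c$, and let $y=\beta x$,
$u=\beta s$. Then $H^*(A,k)=k[y,u]\ot\wedge(x,s)$. Put
$$v=u^p-y^{p-1}u,\qquad D=y^{p(p-1)}+v^{p-1},$$
$$\theta=ys-ux,\qquad \theta'=y^ps-u^px=y^{p-1}\theta-vx.$$
The group $\Aut(A)$ fixes the Dickson invariant $D$, and it multiplies
each of $yv$, $xs$, $\theta$, $\theta'$ by the determinant. The group
$E/A$ acts by $s\mapsto s+\lam x$, $u\mapsto u+\lam y$ $(\lam\in k)$,
with ring of invariants
$$K^*=k[y,v]\{1,x,xs,\theta\}$$
(see \cite{Mu}). Braces enclose the basis of a free module. The norm
$\Nm=\res\circ\Tr$ is $K^*$-linear, and
\begin{equation}\label{enorm}
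k[y,u]=k[y,v]\{1,u,\dots,u^{p-1}\},\qquad
\Nm u^i=\begin{cases}0&(i\leq p-2)\\-y^{p-1}&(i=p-1).\end{cases}
\end{equation}

Let $x_1,x_2\in H^1$ be dual to $a,b$, and let $y_i=\beta x_i$. Note
that $x_1x_2=0$. We use the following known facts.

\begin{prop}[\cite{Le}, \cite{L91}, \cite{Y98}; see also
{\cite[sections 2--4]{HY2}}]\label{pknown}\

\noindent
{\rm(1)} $k\ot H^{even}(E,\bZ)=R\op N$. The subalgebra $R\cong H^*(E)$
is generated by $y_1,y_2$ and classes $C,v$ of degrees $2p-2$ and $2p$,
with relations
$$y_1^py_2=y_1y_2^p,\quad Cy_i=y_i^p,\quad
C^2=y_1^{2p-2}+y_2^{2p-2}-y_1^{p-1}y_2^{p-1}.$$
The nilradical is $N=k[v]\{b_2,\dots,b_{p-2}\}$, where $b_i=\Tr(u^i)$
and $y_1b_i=y_2b_i=0$. If $p\nmid m$, then $pH^{2m}(E,\bZ)=0$.\\
{\rm(2)} For $g\in G$ we have $g^*C=C$, $g^*v=\det(g)v$ and
$g^*b_i=\det(g)^ib_i$. Moreover $\iota_z^*y_i=z_iy$,
$\iota_z^*C=y^{p-1}$ and $\iota_z^*v=v$.\\
{\rm(3)} $pH^{odd}(E,\bZ)=0$, and the Milnor operation $Q_1$ maps
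$H^{2m+1}(E,\bZ)$ isomorphically onto $I_{m+p}$.
\end{prop}

We regard $M_m$ and $H^{odd}(E,\bZ)$ as subspaces of $H^*(E,k)$, and
$I_m$ as a subspace of $R_m=R\cap M_m$.

Let $w\in\Aut(A)$ interchange $a$ and $c$. Define two operators on
$H^n$, written on the right. The first is $\tau=\Tr\circ w^*\circ\res$.
The second, $\phi$, is induced by the endomorphism
$\phi:a\mapsto a,\ b\mapsto c$ of $E$.

\begin{lem}\label{lgen}
The algebra of operators on $\bigoplus_{n>0}H^n$ induced by $A_p(E,E)$
is generated by $G$, $\tau$ and $\phi$.
\end{lem}

\begin{proof}
This algebra is spanned by the maps $\Tr_P^E\circ\psi^*$ with $P\leq E$
and $\psi:P\to E$. Transfers from proper subgroups of an elementary
abelian group vanish, so we may assume $|P|\geq p^2$.

Let $P=E$. If $\psi$ is not an automorphism, then up to an automorphism
it is a linear map $V\to A$. Such a map is trivial, or has the form
$\phi g$ or $\phi g\phi g'$ with $g,g'\in\Aut(E)$.

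If $|P|=p^2$, we may assume $P=A$. Then $\psi=\psi'|_A\circ\psi''$ with
$\psi''\in\Aut(A)$ and $\psi'$ an endomorphism of $E$. So it suffices
to treat $\Tr\circ\psi''^*\circ\res$. The automorphisms of $A$ which
preserve $\la c\ra$ extend to $E$. By the Bruhat decomposition, our
operator is therefore $\Tr\circ\res=0$ or $\tau$, up to elements of $G$.
\end{proof}

Until the end of section 5, a \emph{module} means a finite dimensional
right $kG$-module with two linear operators $\tau,\phi$. By Lemma
\ref{lgen} it is enough to decompose $H^n$, $n>0$, in this sense. We
write $M=M'+M''-M'''$ for $M\op M'''\cong M'\op M''$, and similarly
with more terms. By the Krull--Schmidt theorem such a formula
determines $M$.

For $i,q\in\bZ/(p-1)$, let $F(i,q)$ be the space of functions
$f:V\setminus0\to k$ which are homogeneous of degree $i$, with the
action $(fg)(z)=\det(g)^qf(gz)$. It has dimension $p+1$, and a scalar
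$\lam\in G$ acts on it by $\lam^{i+2q}$. For an integer
$0\leq i\leq p-1$, the polynomials of degree $i$ form a simple
submodule $L(i,q)\cong S^i\ot\det^q$. It is well known (see \cite{Gl})
that
$$F(0,q)=L(0,q)\op L(p-1,q),$$
and that $F(i,q)$ is a nonsplit extension with socle $L(i,q)$ and top
$L(p-1-i,i+q)$ if $1\leq i\leq p-2$.

\begin{defin}\label{dF}
Let $K=\bigoplus K_{i,q}$ be a finite dimensional space graded by
\emph{weights} $(i,q)\in(\bZ/(p-1))^2$. Put
$$\cF(K)=\bigoplus_{i,q}F(i,q)\ot K_{i,q},$$
a space of functions $V\setminus0\to K$. For $f\in K$, let $\la f\ra$
be the element of $\cF(K)$ which has value $f$ at $a$ and vanishes off
the line through $a$. Suppose we are given an integer $m\geq1$, an
operator $T$ on $K$, a vector $\om$ of weight $(m,0)$ and linear forms
$\ep,\ep'$ on $K$. For $h\in\cF(K)$ and $f=h(a)$, define
$$h\tau=\la Tf\ra,\qquad
(h\phi)(z)=\begin{cases}\ep(f)z_1^m\,\om&(z_1\neq0)\\
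\ep'(f)z_2^m\,\om&(z_1=0).\end{cases}$$
If only $T$ is given, we put $\phi=0$.
\end{defin}

We apply this to $K^n$, where $n=2m$ or $2m-1$. The classes $x,y$ have
weight $(1,0)$, and $s,u$ have weight $(0,1)$. We take
$T=\Nm\circ w^*$, which sends weight $(i,q)$ to weight $(q,i)$. We
take $\om=y^m$ or $xy^{m-1}$, and we let $\ep$ and $\ep'$ be the
coefficients of the monomials $\om$ and $w^*\om$.

\begin{lem}\label{lrho}
The map $\rho:H^n\to\cF(K^n)$, $\rho(h)(z)=\iota_z^*h$, is a
homomorphism of modules, and $\rho(\Tr f)=\la\Nm f\ra$.
\end{lem}

\begin{proof}
Up to conjugacy, $\iota_{\lam z}=\iota_z\circ\diag(\lam,1)$ and
$g\circ\iota_z=\iota_{gz}\circ\diag(1,\det g)$. So $\rho$ is a $G$-map
into $\cF(K^n)$. By the double coset formula, $\Tr f$ restricts to zero
on the maximal subgroups other than $A$. This gives the last assertion,
and hence $\rho$ commutes with $\tau$. Finally, $\phi\circ\iota_z$ kills
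$c$ and sends $a$ to $a^{z_1}c^{z_2}$, which is conjugate to $a^{z_1}$
if $z_1\neq0$. So $\rho$ commutes with $\phi$.
\end{proof}

Put $K_m=k[y,v]\cap K^{2m}$, and
$$K'_m=yvK_{m-p-1}=K_m\cap\ker\ep\cap\ker\ep',\qquad J_m=\cF(K_m').$$
The four classes $yv,xs,\theta,\theta'$ have weight $(1,1)$.
Multiplication by each of them anticommutes with $T$, and their
multiples are killed by $\ep$ and $\ep'$. Hence
\begin{equation}\label{ecopy}
\cF(xsK_{m-1})\cong\cF(\theta K_{m-1})\cong\cF(\theta'K_{m-1})
\cong J_{m+p}.
\end{equation}
Let $\eta:K_m\to k$ be the coefficient of $y^\de v^j$ in the basis of
monomials in $y,v$. All the other monomials are divisible by $y^p$.

\begin{lem}\label{limage}
{\rm(1)} The map $\rho$ is injective on $R_m$ and kills $N_m$. It
identifies $I_m$ with $\{h\in J_m\mid\eta\circ h\in L(\de,j)\}$. It
identifies $R_m$ with $\{h\in\cF(K_m)\mid\eta\circ h\in L(\de,j)\}$ if
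$\de\leq p-2$, and with $\cF(K_m)$ if $\de=p-1$.\\
{\rm(2)} If $2\leq\de\leq p-2$, then $N_m=kb_\de v^j\cong L(0,m)$ is
killed by $\tau$ and $\phi$. For $h\in R_m$ and $f=\res h$ we then have
$$h\phi\in R_m,\qquad h\tau=\la Tf\ra+\ep(f)\,b_\de v^j.$$
For all other $\de$ we have $N_m=0$.\\
{\rm(3)} The map $\rho$ identifies $H^{2m+1}(E,\bZ)$ with the copy of
$I_{m+p}$ in $\cF(\theta K_{m-1})$. The component
$H^{2m}\to\cF(xsK_{m-1})$ of $\rho$ has kernel $M_m$, and its image is
the copy of $I_{m+p}$.
\end{lem}

\begin{proof}
(1) This is read off from Proposition \ref{pknown} and \eqref{enorm},
since the polynomials of any degree $e\geq p$ give all homogeneous
functions of degree $e$ on $V\setminus0$.

(2) By (1) and \eqref{enorm}, $\Tr1=\Tr u=0$ and
$\Tr u^{p-1}=y_2^{p-1}-C$. Write $w^*f=\sum_{i<p}f_i(y,v)u^i$. Then
$h\tau=\sum f_i(y_1,v)\Tr u^i$, whose component in $N_m$ is
$f_\de(0,v)b_\de$. Putting $y=0$ in $w^*f$ gives
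$f_\de(0,v)=\ep(f)v^j$. Also $h\phi$ is a polynomial in $y_1,y_2$.

(3) The odd integral classes of $A$ lie in $\theta k[y,u]$. For
$f,f'\in k[y,u]$ we have $Q_1(\theta f)=\pm yvf$ and
$\beta(f'+xsf)=\theta f$. Now use Proposition \ref{pknown} (3) and the
exact sequence
$$0\to M_m\to H^{2m}\stackrel{\beta}{\to}H^{2m+1}(E,\bZ)\to0.
\qedhere$$
\end{proof}

\section{Splitting of the Bockstein sequences}

In this section we prove Theorem \ref{tmain} (1) and (2).

\begin{prop}\label{peven}
Unless $p=3$ and $\de=1$, we have $H^{2m}\cong M_m\op I_{m+p}$.
\end{prop}

\begin{proof}
By Lemma \ref{limage} (3), $H^2$ has the submodule $L(1,0)$ with
quotient $L(1,1)$, and there is $h_0\in H^2$ with $\res h_0=xs$.
Suppose that $p\geq5$. Then the characters $\lam$ and $\lam^3$ of the
scalars are distinct. So $\rho$ maps the $\lam^3$-eigenspace $W_1$ of
$H^2$ isomorphically onto $L(1,1)\ot xs$, and we take $h_0\in W_1$. The
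product $h_0b_i$ is killed by $\rho$, so it lies in $N_{i+1}$. The
scalars act on $h_0b_i$ by $\lam^{2i+3}$ and on $N_{i+1}$ by
$\lam^{2i+2}$. Hence $h_0b_i=0$.

For every odd $p$ it follows that
$$\Tr(xs\,y^ev^tu^i)=h_0y_1^ev^t\Tr u^i=0\qquad(i\leq p-2).$$
Thus $\Tr$ and $\Nm$ have the same kernel on $xs\,k[y,u]$. Let
$\Theta\subset H^{2m}$ be the sum of the $p+1$ $G$-conjugates of
$H^{2m}\cap\Tr(xs\,k[y,u])$. By Lemma \ref{lrho}, $\rho$ maps $\Theta$
isomorphically onto $\cF(xs\,y^{p-1}K_{m-p})$.

For $\de\geq1$ we need a $kG$-submodule $W_\de\subset H^{2\de}$ which
$\rho$ maps isomorphically onto $L(\de,1)\ot xs\,y^{\de-1}$. Since
$\de<p$, the multiplication $S^{\de-1}\ot S^1\to S^\de$ has an
equivariant section. If $p\geq5$, let $W_\de$ be the image of
$$S^\de\ot\det\to S^{\de-1}\ot S^1\ot\det\cong R_{\de-1}\ot W_1
\to H^{2\de}.$$
If $p=3$ and $\de=2$, then $\rho(M_2)=\cF(K_2)$, and we take
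$W_2=\rho^{-1}(\cF(xsK_1))$. Put $W_0=0$.

The classes in $\Theta+v^jW_\de$ restrict to multiples of $xs$. So
$\tau$ sends them into $\Theta$, and $\phi$ kills them because
$x_1x_2=0$. Hence $\Theta+v^jW_\de$ is a submodule. It is mapped
isomorphically onto the copy of $I_{m+p}$, so it is a complement to
$M_m$.
\end{proof}

\begin{prop}\label{podd}
If $p\nmid m$, then $H^{2m-1}\cong M_m\op I_{m+p-1}$.
\end{prop}

\begin{proof}
Put $O=H^{2m-1}(E,\bZ)\cong I_{m+p-1}$. Since $pH^{2m}(E,\bZ)=0$, the
Bockstein induces an isomorphism $H^{2m-1}/O\cong M_m$. We construct a
retraction onto $O$.

For a form $f(y,u)$ of degree $m$ put $df=f_yx+f_us$. Then
$\beta df=mf$. Hence $H^{2m-1}(A,k)$ is the direct sum of the space of
all $df$ and the space of polynomial multiples of $\theta$. Both are
stable under $\Aut(A)$. The first contains $\om$, and $\ep,\ep'$ vanish
on the second. So $\rho$ followed by the second projection is a
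homomorphism
$$\pi:H^{2m-1}\to\cF(\theta K_{m-2}).$$
By Lemma \ref{limage} (3), $\pi$ is injective on $O$, and $\pi(O)$
contains all elements whose values are divisible by $\theta y^{p-1}$.
It remains to show that $\pi(H^{2m-1})=\pi(O)$.

The space $M_m$ is spanned by $y_1R_{m-1}$, $y_2R_{m-1}$ and
$\Tr(u^\de v^j)$. Hence $H^{2m-1}$ is spanned by $O$, $x_1R_{m-1}$,
$x_2R_{m-1}$ and $\Tr(su^{\de-1}v^j)$. The image under $\pi$ of a
transfer has values in $\theta\Nm k[y,u]=\theta y^{p-1}k[y,v]$. For
$h\in R_{m-1}$, the values of $\rho(x_ih)$ are combinations of the
classes $xy^{e-1}v^t$ with $e+pt=m$. Here $e\geq1$, $p\nmid e$ and
$$e\,xy^{e-1}v^t=d(y^ev^t)+t\,\theta y^{e+p-2}v^{t-1},$$
since $dv=-y^{p-2}\theta$. So $\pi(x_ih)\in\pi(O)$ as well.
\end{proof}

\section{Indecomposable summands of $H^*(E,\Fp)$}

We first list the modules which occur. Put $\chi=1$ if $p-1$ divides
$m$, and $\chi=0$ otherwise.

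\begin{defin}\label{dlist}
(1) The following modules have $\phi=0$.
\begin{itemize}
\item $F(i,q)$ and $L(i,q)$, with $\tau=0$.
\item $\St(q)=\cF(kf)$, where $f$ has weight $(q,q)$ and
$Tf=(-1)^{q+1}f$.
\item $Q(i,q)=\cF(k\{f,f'\})$ for $i\not\equiv q$, where $f,f'$ have
weights $(i,q),(q,i)$, and $Tf=f'$, $Tf'=0$. For $1\leq i\leq p-2$,
$Q'(i,q)$ is the submodule in which the coefficient of $f$ lies in
$L(i,q)$.
\end{itemize}
(2) Let $\om,\om',\zeta$ have weights $(m,0),(0,m),(m,0)$. Let
$\ep(\om)=\ep(\zeta)=1$, $\ep(\om')=0$ and $\ep'=0$.
\begin{itemize}
\item $X_1=\cF(k\om)$, where $T\om=-\chi\om$.
\item $X_2=\cF(k\{\om,\om'\})$, where $T\om=\om'-\chi\om$ and $T\om'=0$.
\item $X_3=\cF(k\{\om,\om',\zeta\})$ for $\chi=0$, where $T\om=\om'$ and
$T\om'=T\zeta=0$.
\end{itemize}
If $\chi=0$, let $i\equiv m\bmod(p-1)$ with $1\leq i\leq p-2$. Then
$X_0=L(i,0)\ot\om\subset X_1$, and $X_4\subset X_3$ is the submodule in
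which the coefficient of $\zeta$ lies in $L(i,0)$.\\
(3) Let $\chi=0$, and let $X$ be $X_0$, $X_1$, $X_3$ or $X_4$. Then
$X^-=X\op k\kappa$, where $k\kappa\cong L(0,m)$ is killed by $\tau$ and
$\phi$. For $h\in X$, the term $\ep(h(a))\kappa$ is added to $h\tau$,
and $h\phi$ is unchanged.\\
(4) Let $X$ be $X_1$ or $X_3$ if $\chi=0$, and $X_1$ or $X_2$ if
$\chi=1$. Adjoin to the defining space a vector $\xi$ of weight $(0,m)$
with $\ep(\xi)=\chi$ and $\ep'(\xi)=1$. If $\chi=1$, put $T\xi=0$. If
$\chi=0$, put $T\xi=\om$ for $X_1$ and $T\xi=\zeta$ for $X_3$. Then
$X^+$ is the submodule of the resulting module in which the coefficient
of $\xi$ lies in $L(0,m)$.
\end{defin}

The modules in (2)--(4) depend only on $m\bmod(p-1)$.

\begin{lem}\label{lind}
The modules in Definition \ref{dlist} are indecomposable, with two
exceptions. One is $F(0,q)=L(0,q)\op L(p-1,q)$. The other is
$X_2\cong X_2'\op L(0,0)$ for $\chi=1$, where
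$$X_2'=F(0,0)\ot(\om'-\om)+L(p-1,0)\ot\om$$
is indecomposable.
\end{lem}

\begin{proof}
We use two facts repeatedly. A nonzero function on $V\setminus0$ has a
$G$-translate which does not vanish at $a$. A nonzero element of
$F(i,q)$ supported on one line generates $F(i,q)$. They show that
$\St(q)$ is simple, and so is $X_1$ for $\chi=1$. For $\chi=0$, the
modules $X_0$ and $X_1$ are indecomposable over $kG$. The splitting of
$X_2$ for $\chi=1$ is clear from Definition \ref{dF}.

A module is indecomposable if it has a nonzero proper submodule $M$
such that every submodule not contained in $M$ contains $M$. For $Q$
and $Q'$ we take for $M$ the component of $f'$. For $X_2$ with $\chi=0$
we take the component of $\om'$, and for $X_0^-$ and $X_1^-$ we take
$k\kappa$. In these cases it suffices to apply $\tau$. For $X_2'$ we
take $L(p-1,0)\ot\om'$ and apply both $\tau$ and $\phi$.

For $X^+$ we take $M=X$. Let $h\notin X$. Then $h\phi=f\ot\om$, where
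$f$ is a multiple of $z_1^m$ plus a nonzero function supported on one
line. If $\chi=0$, then $f$ generates $F(m,0)$. If $\chi=1$, the
$kG$-module generated by $f$ contains $L(0,0)$, and a second
application of $\phi$ gives $L(p-1,0)$. So $h$ generates the whole
component of $\om$. Applying $\tau$ to this component and to $h$ gives
the rest of $X$.

Finally, let $\pi$ be an idempotent endomorphism of $X_3$, $X_4$,
$X_3^-$ or $X_4^-$. The scalars act by $\lam^m$ on the components of
$\om$ and $\zeta$, and by the different character $\lam^{2m}$ on the
others. So $\pi$ preserves $\Sigma=L(i,0)\ot k\{\om,\zeta\}$, and acts
on it through an endomorphism $\bar\pi$ of $k\{\om,\zeta\}$. Since $\pi$
commutes with $\phi$, there is $\mu\in k$ with $\bar\pi\om=\mu\om$ and
$\ep\circ\bar\pi=\mu\ep$. For $f\in k\{\om,\zeta\}$, the element
$(z_1^m\ot f)\tau$ spans a $G$-stable subspace if and only if
$f\in k\zeta$. Hence $\bar\pi\zeta\in k\zeta$, and so $\bar\pi=\mu$.
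Replacing $\pi$ by $1-\pi$ if necessary, we may assume that $\pi$ kills
$\Sigma$. The submodule generated by $\Sigma$ contains the whole
$kG$-socle, so $\pi=0$.
\end{proof}

Next we compute $T$ on $k[y,v]$.

\begin{lem}\label{lT}
{\rm(1)} Let $0\leq i,e\leq p-1$ with $(i,e)\neq(p-1,p-1)$, and put
$\gamma=i+e-p+1$. Then $Ty^{pi+e}=0$ if $\gamma<0$, and otherwise
$$Ty^{pi+e}=-\binom{i}{\gamma}(yv)^\gamma\,y^{p(p-1-e)+(p-1-i)}\neq0.$$
In particular $Ty^{pi+e}=-y^{pi+e}$ if $\gamma=0$.\\
{\rm(2)} $Tv^i=y^{pi}$ for $1\leq i\leq p-2$.
\end{lem}

\begin{proof}
(1) We have $u^p=v+y^{p-1}u$. With \eqref{enorm} this gives $\Nm u^l=0$
for $l\leq2p-3$, $l\neq p-1$. So only the term in $u^{p-1}$ contributes
to $Ty^{pi+e}=\Nm((v+y^{p-1}u)^iu^e)$, and the formula follows.

(2) We have $w^*v=y(y^{p-1}-u^{p-1})$. By (1),
$\Nm u^{l(p-1)}=-y^{l(p-1)}$ for $1\leq l\leq i$. Hence
$Tv^i=-y^{pi}\sum_{l=1}^i(-1)^l\binom il=y^{pi}$.
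\end{proof}

Let $t\geq1$ and $l\geq0$, and let $\nu',\al',\de'$ be the numbers
attached to $l$ by \eqref{edig}. Define
$$B(t,l)=\begin{cases}
Q(l+t,t)&(\al'+\de'\geq p)\\
\St(t)&(\al'+\de'=p-1)\\
F(l+t,t)&(\de'\geq1,\ \al'+\de'+t\leq p-1)\\
Q(t,l+t)&(\de'=0,\ \al'\geq1)\\
F(t,t)\op\St(t)&(\de'=\al'=0,\ l>0)\\
F(t,t)&(l=0)\\
0&(\mbox{otherwise}).
\end{cases}$$

\begin{thm}\label{tI}
We have
$$J_m\cong\bigoplus_{1\leq t\leq m/(p+1)}B(t,\,m-(p+1)t).$$
If $j=0$, then $I_m=0$. If $j\geq1$, let $j^*\equiv j\bmod(p-1)$ with
$1\leq j^*\leq p-1$. Then
$$I_m=\begin{cases}
J_m&(\de=0)\\
J_m-Q(\de,j)+Q'(\de,j)&(1\leq\de<j^*)\\
J_m-F(\de,j)+L(\de,j)&(j^*\leq\de).
\end{cases}$$
\end{thm}

\begin{proof}
The ring $k[y,v]$ is free over $k[yv,D]$ on the elements $y^e$
$(0\leq e\leq p(p-1))$ and $v^i$ $(1\leq i\leq p-2)$, since these form
a basis of $k[y,v]/(yv,D)$. So $K_m$ has the following basis. For each
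$t\geq0$ with $l=m-(p+1)t\geq0$, take
$$\zeta_t=(yv)^tD^{\nu'}y^{p\al'+\de'},$$
of weight $(l+t,t)$. If $\de'=0$ and $l>0$, take also
$$\xi_t=\begin{cases}(yv)^tD^{\nu'}v^{\al'}&(\al'\geq1)\\
(yv)^tD^{\nu'-1}y^{p(p-1)}&(\al'=0),\end{cases}$$
of weight $(t,l+t)$. The vectors with $t\geq1$ form a basis of $K_m'$.

The operator $T$ commutes with $D$ and anticommutes with $yv$, so Lemma
\ref{lT} gives its action on this basis. Put $\gamma=\al'+\de'-p+1$. If
$\gamma>0$, then $T\zeta_t$ is a nonzero multiple of $\zeta_{t+\gamma}$.
If $\gamma=0$, then $T\zeta_t=(-1)^{t+1}\zeta_t$. If $\gamma<0$, then
$T\zeta_t=0$. Further, $T\xi_t=(-1)^t\zeta_t$ if $\al'\geq1$, and
$T\xi_t=(-1)^{t+1}\xi_t$ if $\al'=0$. The involution
$(\al',\de')\mapsto(p-1-\de',p-1-\al')$ matches the pairs having
$\gamma>0$ with those having $\gamma<0$ and $\de'\geq1$. So a vector
$\zeta_t$ of the latter kind lies in $TK_m'$ exactly when
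$t+\gamma\geq1$. This proves the formula for $J_m$.

Now use Lemma \ref{limage} (1). If $\de=0$, then $\eta$ vanishes on
$K_m'$. Let $\de,j\geq1$. Since $D\equiv v^{p-1}\bmod y^p$, the only
basis vectors of $K_m'$ on which $\eta$ can be nonzero are
$\zeta_{j^*}$ and $\xi_\de$. If $\de<j^*$, then $\eta$ is nonzero only
on $\xi_\de$, and $\xi_\de,T\xi_\de$ give a summand $Q(\de,j)$. If
$j^*\leq\de$, then $\eta(\zeta_{j^*})=1$. For $t=j^*$ we then have
$(\al',\de')=(0,\de-j^*)$, so $\zeta_{j^*}$ gives a summand $F(\de,j)$.
Subtracting a multiple of $\zeta_{j^*}$ from $\xi_\de$ if necessary, we
make $\eta$ vanish on the other basis vectors without changing the
action of $T$. In both cases the condition which defines $I_m$ affects
just one summand, in the stated way.
\end{proof}

The basis also shows that $T^2=0$ in the weights $(i,q)$ with
$i\not\equiv q$, and that $T$ is diagonalizable in the weights $(q,q)$.
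The digit sum enters through the next lemma.

\begin{lem}\label{lom}
Let $n=2m$ or $2m-1$, and put $\om'=T\om+\chi\om\in K^n$. Then $\om'$
has weight $(0,m)$, and it is killed by $T$, $\ep$ and $\ep'$. For
$n=2m$, we have $\om'=0$ if and only if $\sigma(m)\leq p-1$.
\end{lem}

\begin{proof}
For $\lam\in k$, let $\om_\lam$ be obtained from $\om$ by substituting
$s+\lam x$ for $x$ and $u+\lam y$ for $y$. Then
$T\om=\sum_\lam\om_\lam$. The formulas which define $T,\ep,\ep'$ make
sense on all of $H^n(A,k)$, and they give $T\om_\lam=\lam^mT\om$,
$\ep(\om_\lam)=\lam^m$ and $\ep'(\om_\lam)=1$. Since
$\sum\lam^m=-\chi$, the first assertion follows. For $n=2m$,
$$\om'=-\sum_{0<i<m,\ (p-1)\mid i}\binom miy^iu^{m-i}.$$
By Lucas' theorem, $\binom mi\neq0$ if and only if each digit of $i$ is
at most the corresponding digit of $m$. Since
$i\equiv\sigma(i)\bmod(p-1)$, a nonzero term exists if and only if
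$\sigma(m)\geq p$.
\end{proof}

If $\de=1$, put $X^\circ=X$ and $L^\circ=0$. If $\de\geq2$, put
$X^\circ=X^-$ and $L^\circ=L(0,m)$.

\begin{thm}\label{tM}
We have $M_m\cong X_0^\circ$ for $1\leq m\leq p-2$, and
$M_{p-1}\cong X_1$. For $m\geq p$, the difference $M_m-I_m$ is given by
the following table.
$$\begin{array}{l|c|c}
&\sigma(m)\leq p-1&\sigma(m)\geq p\\ \hline
\al+\de\geq p-1&X_1+L^\circ&X_2-F(0,m)+L^\circ\\
\al,\de\geq1,\ \al+\de\leq p-2&X_1^\circ&X_3^\circ-Q(m,0)\\
\al=0,\ 1\leq\de\leq p-2&\mbox{does not occur}&X_4^\circ-Q'(\de,0)\\
\al\geq1,\ \de=0&X_1^+&X_3^+-Q(m,0)\\
\al=\de=0&X_1^+&X_2^+-F(0,0)
\end{array}$$
\end{thm}

\begin{proof}
For $m<p$ we have $K_m=k\om$, and Lemma \ref{limage} gives the result.
Let $m\geq p$ and $K'=K_m'$. In each row we find a decomposition
$K_m=U\op U'$ into $T$-stable graded subspaces with $\om\in U$ and
$U'\subset K'$. Suppose that $\de\leq p-2$ and that $\eta$ vanishes on
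$U$ or on $U'$. By Lemma \ref{limage}, $M_m$ and $I_m$ then split
accordingly, with $N_m$ placed in the part belonging to $U$. Their
parts belonging to $U'$ coincide. So it suffices to identify the parts
belonging to $U$.

Our spaces $U$ involve only the weights $(m,0)$ and $(0,m)$, whereas
$\eta$ is supported in weight $(\de,\al)$. Hence $\eta|_U=0$ whenever
$\al\geq1$ and $1\leq\de\leq p-2$. We obtain $U'$ from two remarks.
\begin{itemize}
\item[(i)] If $\om'\notin TK'$, then $k\om'$ has a $T$-stable graded
complement in $K'$. Take the kernel of a homogeneous linear form which
kills $TK'$ but not $\om'$.
\item[(ii)] Let $\chi=0$, and let $f\in K'$ have weight $(m,0)$ with
$Tf\neq0$. Then $k\{f,Tf\}$ has such a complement. Take
$\ker\ell\cap\ker(\ell\circ T)$, where $\ell$ is a homogeneous linear
form with $\ell(Tf)\neq0$.
\end{itemize}
Unless $\al=\de=0$, put $\zeta=\zeta_0=D^\nu y^{p\al+\de}$ and
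$f=\om-\zeta$. Then $\ep(\zeta)=1$ and $f\in K'$.

\emph{First row.} We claim that $\om'=0$ or $\om'\notin TK'$. If
$\chi=1$, this holds because $T\om'=0$ and $T$ is diagonalizable in
weight $(0,0)$. If $\chi=0$, then $\om'=T\zeta_0+Tf$, and
$T\zeta_0\notin TK'$ by the proof of Theorem \ref{tI}. So we can take
$U=k\om+k\om'$, and $X=\cF(U)$ is $X_1$ or $X_2$ according to Lemma
\ref{lom}. This settles the case $\de=1$. If $\de=p-1$, then
$\sigma(m)\geq p$ and $M_m=\cF(K_m)=J_m+X_2-F(0,m)$, while
$J_m=I_m+L(0,m)$ by Theorem \ref{tI}.

If $2\leq\de\leq p-2$, we must split off $N_m$. Since $T\om\neq0$,
there is a linear form $\ell$ on $U$, supported in weight $(0,m)$, with
$\ell\circ T=\ep$. For $h\in X$ let $\pi(h)$ be the sum of the values
of $\ell\circ h$ over the $p+1$ lines of $V$. Then $\pi:X\to L(0,m)$ is
a $G$-map, and $\pi(\la Th(a)\ra)=\ep(h(a))$. Also $\pi(h\phi)=0$.
Indeed $\ell(\om)=0$ if $\chi=0$, while for $\chi=1$ the function
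$z_1^m$ takes the value $1$ on $p$ lines and $0$ on the other. So
$\{h+\pi(h)b_\de v^j\mid h\in X\}$ is a submodule isomorphic to $X$,
and it is a complement to $N_m$ in $X+N_m$.

\emph{Second row.} Here $\chi=0$, $T\zeta=0$ and $Tf=\om'$. If
$\om'=0$, take $U=k\om$ and $U'=K'$. Otherwise take
$U=k\{\om,\om',\zeta\}$ and apply (ii). The space
$U\cap K'=k\{f,Tf\}$ gives the summand $Q(m,0)$ of $I_m$.

\emph{Third row.} Now $j$ is a positive multiple of $p-1$, so
$\sigma(m)\geq p$. Again $T\zeta=0$ and $Tf=\om'$, and we take
$U=k\{\om,\om',\zeta\}$. We have $\eta(\zeta)=1$ and
$\eta(\om)=\eta(\om')=0$, so $\eta(f)\neq0$. Since $j^*=p-1>\de$, the
only basis vector of $K'$ not killed by $\eta$ is $\xi_\de$. Hence it
occurs in $f$. The basis vectors of $K'$ other than $\xi_\de$ and
$\zeta_\de$ therefore span a complement $U'$, and $\eta|_{U'}=0$. The
parts of $M_m$ and $I_m$ belonging to $U$ are $X_4^\circ$ and
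$Q'(\de,0)$.

\emph{Fourth row.} Here $\eta=\ep'$ vanishes on $K'$. The vector
$\xi=D^\nu v^\al$ satisfies $\ep(\xi)=0$, $\ep'(\xi)=1$ and
$T\xi=\zeta$. Also $Tf=\om'$. If $\om'\neq0$, take
$U=k\{\om,\om',\zeta,\xi\}$ and apply (ii).

Suppose that $\om'=0$. Outside the weights $(q,q)$, the kernel of $T$
on $K'$ is spanned modulo $TK'$ by the vectors $\zeta_t$ from the third
line of the definition of $B(t,l)$. These have $1\leq t\leq p-2$, so
none has weight $(m,0)$. Hence $f=Tf'$ for some $f'\in K'$ of weight
$(0,m)$. Replacing $\xi$ by $\xi+f'$ gives $T\xi=\om$. Take
$U=k\{\om,\xi\}$ and $U'=K'$.

\emph{Fifth row.} Again $\eta=\ep'$. The vector $\xi=D^\nu$ satisfies
$T\xi=0$ and $\ep(\xi)=\ep'(\xi)=1$. As in the first row, $\om'=0$ or
$\om'\notin TK'$. Take $U=k\om+k\om'+k\xi$.
\end{proof}

We now treat the odd degrees excluded from Proposition \ref{podd}.

\begin{thm}\label{todd}
If $p$ divides $m$, then
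$$H^{2m-1}=J_m+J_{m+p-1}+X_2-F(0,m).$$
\end{thm}

\begin{proof}
Let $m=pj$. The space of forms of degree $m-1$ in $y,u$ has dimension
$pj$, and the norm has rank $j$ on it. So it is free over $k[E/A]$, and
the same holds for $H^{2m-1}(A,k)$. Thus $K^{2m-1}$ has dimension $2j$
and consists of norms. By Lemma \ref{lrho}, $\rho$ maps $H^{2m-1}$ onto
$\cF(K^{2m-1})$. By the universal coefficient theorem and Lemma
\ref{limage},
$$\dim H^{2m-1}=\dim I_{m+p-1}+\dim M_m=(j(p+1)-1)+(j(p+1)+1).$$
Hence $\rho$ is an isomorphism.

Since $vx=y^{p-1}\theta-\theta'$, we have $K^{2m-1}=k\om\op K'$ with
$$K'=\ker\ep=\theta K_{m-2}\op\theta'K_{m-p-1},$$
and $\ep'=0$. By \eqref{ecopy}, $\cF(K')\cong J_{m+p-1}\op J_m$. By
\eqref{enorm}, the coefficient of $s$ in any element of $TK'$ is
divisible by $y^p$. The coefficient of $s$ in $\om'\in K'$ is
$$\Nm u^{m-1}\equiv-y^{p-1}v^{j-1}\bmod y^p.$$
So $\om'\notin TK'$. As in remark (i) above, $k\{\om,\om'\}$ splits off
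with a complement inside $K'$, and the formula follows.
\end{proof}

\section{The case $p=3$}

It remains to consider $H^{2m}$ for $p=3$ and $m\equiv1\bmod3$. The
failure of splitting for $m=1$ is known (\cite{L92},
\cite[section 5]{HY2}). For $p=3$, both $F(1,1)$ and $Q'(1,0)$ map onto
$L(1,0)$. Let $Y$ be the pullback of these two maps, a module of
dimension $8$.

\begin{thm}\label{t3}
Let $p=3$ and $m=3j+1$. Then $Y$ is indecomposable, $H^2\cong X_1$, and
for $j\geq1$
$$H^{2m}=M_m+I_{m+3}-L(1,1)+\begin{cases}
X_3-X_4&(j\mbox{ even})\\
Y-Q'(1,0)&(j\mbox{ odd}).\end{cases}$$
\end{thm}

\begin{proof}
A submodule of $Y$ which maps onto $L(1,0)$ contains
$F(0,1)\subset Q'(1,0)$, as one sees by applying $\tau$. Since
$Y/F(0,1)\cong F(1,1)$ is uniserial, the submodule is all of $Y$. So
$Y$ is indecomposable.

A nonzero class in $H^2$ defines a central extension of order $81$ with
two generators. A group of exponent $3$ with two generators has order
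at most $27$. So the class is nonzero on some subgroup of order $3$.
Since $xs$ vanishes on the cyclic subgroups of $A$, the component
$H^2\to\cF(ky)=X_1$ of $\rho$ is injective. It is bijective because
$\dim H^2=4$. By Lemma \ref{limage} (3),
$$\rho(H^2)=\{f\ot y+\psi(f)\ot xs\mid f\in F(1,0)\}$$
for a surjection $\psi:F(1,0)\to L(1,1)$.

Since $N=0$, the map $\rho$ is injective on $H^{2m}$, which has
dimension $8j+4$. The image contains $\cF(y^2K^{2m-4})$, which comes
from transfers, and it contains $v^j\rho(H^2)$. By dimension it is
their direct sum. So, if $\eta'$ denotes the coefficient of $xsv^j$,
$$H^{2m}\cong\{(h,h')\in\cF(K_m)\op\cF(xsK_{m-1})\mid
\eta'\circ h'=\psi(\eta\circ h)\}.$$

Let $j$ be even. By the proof of Theorem \ref{tI} for $m+3$, the form
$\eta'$ is supported on a summand $F(1,1)$ of $\cF(xsK_{m-1})$. The
component of $h'$ in this summand is determined by $h$. Hence
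$H^{2m}=\cF(K_m)+I_{m+3}-L(1,1)$. For $j>0$, the third row in the proof
of Theorem \ref{tM} gives $\cF(K_m)=M_m-X_4+X_3$.

Let $j$ be odd. Then $\eta'$ is supported on a summand $Q(1,0)$. Also
$K_m=k\zeta_1\op\ker\eta$ with $T\zeta_1=0$, and $\ker\eta$ is
$T$-stable and contains $\om$. So $\eta$ is supported on a summand
$F(1,1)$ of $\cF(K_m)$. The displayed condition cuts out $Y$ from
$F(1,1)\op Q(1,0)$. The corresponding part of $M_m\op I_{m+3}$ is
$L(1,1)\op Q'(1,0)$.
\end{proof}

\begin{example}
For $p=3$ the first six cohomology groups are as follows, where the
modules $X$ are formed with $m=\lceil n/2\rceil$.
$$\begin{array}{c|cccccc}
n&1&2&3&4&5&6\\ \hline
H^n&X_0&X_1&X_1\op L(1,1)&X_1\op L(2,1)&X_2&X_1^+\op\St(1)\\
\dim&2&4&6&7&8&9
\end{array}$$
\end{example}

We now return to an arbitrary odd prime.

\begin{proof}[Proof of Theorem \ref{tmain}]
Parts (1) and (2) are Propositions \ref{peven} and \ref{podd}. Part (3)
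follows from the four theorems named there and Lemma \ref{lind}. The
largest modules in our list are $X_3^\pm$, of dimension $3p+4$, and
$X_3^+$ occurs in $H^{2m}$ for $m=p(2p-1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cmain}]
(1) The proof of Theorem \ref{tM} shows that $N_m$ is a summand of
$M_m$ except in case (a). In that case $H^{2m}(E)\op N_m$ is obtained
from $M_m$ by replacing an indecomposable summand $X^-$ by
$X\op L(0,m)$. By Theorem \ref{tmain} (1) and (2), only (b) and (c)
remain, and there $N_m=0$. Case (c) follows from Theorem \ref{t3}. In
case (b), each of the two modules has exactly one indecomposable
summand with $\phi\neq0$. Its dimension is $2p+1$ or $2p+2$ for
$H^{2m-1}$, and $p+2$, $2p+3$ or $3p+4$ for the other module.

(2) Take $X_1^+$ with $m\equiv1\bmod(p-1)$. It is the only module of
dimension $p+2$ in our list in which the image of $\phi$ generates the
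$kG$-module $F(1,0)$. So it occurs in $H^n$ exactly when $n=2m$ with
$p\mid m$, $m\equiv1\bmod(p-1)$ and $\sigma(m)\leq p-1$. The last two
conditions together say that $\sigma(m)=1$.
\end{proof}

\section{Extraspecial groups of larger order}

Let $W=(\bZ/p)^{r+1}$ and $\Gamma=\GL(W)$. The maximal elementary
abelian subgroups of $E_r$ are isomorphic to $W$, and they are normal
and self-centralizing. The conjugation invariant functions
$f:\Hom(W,E_r)\to k$ form an $A_p(E_r,E_r)$-module. The biset given by
$P\leq E_r$ and $\psi:P\to E_r$ sends $f$ to the function
$$\iota\mapsto\sum_{gP}f(\psi\circ(g^{-1}\iota g)),$$
where $gP$ runs over the cosets fixed by $\iota(W)$. The functions
supported on monomorphisms form a submodule. We let $\cG_i$ consist of
those among them with $f(\iota\circ\lam)=\lam^if(\iota)$ for all scalars
$\lam\in\Gamma$.

For a $k\Gamma$-module $M$, define $\cG(M)$ in the same way from the
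$\Gamma$-equivariant $M$-valued functions supported on monomorphisms.
Let $\Pi_i$ be the $k\Gamma$-module induced from the character $\lam^i$
of the scalars. It is projective and injective, and
$\cG(\Pi_i)\cong\cG_i$ by Frobenius reciprocity. The next lemma is the
familiar asymptotic freeness of symmetric powers (cf.\ \cite{Br}).

\begin{lem}\label{lfree}
$H^n(W,k)$ has a submodule $\bigoplus_e\Pi_{(n+e)/2}^{\op\mu(n,e)}$ of
codimension $O(n^{r-1})$, with $e$ and $\mu(n,e)$ as in Theorem
\ref{tlarge}.
\end{lem}

\begin{proof}
By the Noether--Deuring theorem we may extend scalars to $\bar k$. Let
$S$ be the polynomial ring on $W\ot\bar k$. Choose a line with trivial
stabilizer in $\PGL(W)$. For any large $m_0$ there is a form of degree
$m_0$ which vanishes on all lines of its orbit except one. The
translates of this form span a copy of $\Pi_{m_0}$. The square matrix
formed by translating them again is nonsingular, as one sees by
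evaluating on the line. Hence $S^\Gamma\ot\Pi_{m_0}$ embeds in $S$.

The degrees of the Dickson invariants have product $|\Gamma|$ and
greatest common divisor $p-1$. Taking one $m_0$ in each class modulo
$p-1$, we find that $S^m$ contains
$m^r/(r!\,|\PGL(W)|)+O(m^{r-1})$ copies of $\Pi_m$. Their sum has
codimension $O(m^{r-1})$. Finally,
$H^n(W,\bar k)=\bigoplus_e\wedge^e\ot S^{(n-e)/2}$, and
$\wedge^e\ot\Pi_m$ is a sum of $\binom{r+1}e$ copies of $\Pi_{m+e}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tlarge}]
Let $\Delta\in H^*(W,k)$ be the top Dickson invariant, which vanishes
on proper subgroups. Let $P\leq E_r$, and let $\psi:P\to W$ be a
homomorphism which is not an isomorphism. No elementary abelian
subgroup of $P$ maps onto $W$. Otherwise it would have rank $r+1$, meet
$\ker\psi\neq1$ trivially, and centralize an element of order $p$ of
$\ker\psi$, which is impossible. So $\psi^*\Delta$ is nilpotent by
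Quillen's theorem \cite{Q}. Fix $t$ with $\psi^*\Delta^t=0$ for all
such $\psi$.

Applying Lemma \ref{lfree} in a lower degree, we obtain a submodule $M$
as in that lemma which lies in $\Delta^tH^*(W,k)$. The classes inflated
from proper quotients of $W$ span a submodule of $H^n(W,k)$ of
dimension $O(n^{r-1})$. After discarding $O(n^{r-1})$ summands of $M$,
we may assume that $M$ meets it trivially. Since $M$ is injective,
there is a $\Gamma$-projection $\pi:H^n(W,k)\to M$ which kills the
inflated classes. By the double coset formula,
$$\rho:H^n(E_r,k)\to\cG(M),\qquad\rho(h)(\iota)=\pi(\iota^*h),$$
is a homomorphism of $A_p(E_r,E_r)$-modules.

Let $\Theta$ be the sum of the transfers of $M$ along all monomorphisms
$W\to E_r$. A biset sends such a transfer of $f\in M$ to a sum of terms
$\Tr_P^{E_r}\psi^*f$ with $\psi:P\to W$. By the choice of $t$, only
isomorphisms $\psi$ contribute. So $\Theta$ is a submodule.

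Identify each maximal elementary abelian subgroup $A'$ with $W$. Then
$\cG(M)=\bigoplus_{A'}M^{E_r/A'}$. The transfer of $M$ from $A'$ factors
through the coinvariants of $E_r/A'$. It restricts to zero on the other
maximal elementary abelian subgroups, and to the norm on $A'$. As $M$
is free over $k[E_r/A']$, the norm maps the coinvariants isomorphically
onto the invariants. Hence $\rho$ maps $\Theta$ isomorphically onto
$\cG(M)$, and $H^n(E_r,k)\cong\cG(M)\op Z_n$ with $Z_n=\ker\rho$.

We have $\dim\ker\pi=O(n^{r-1})$. So it remains to bound the ideal
$\mathcal K$ of classes which vanish on every $A'$. Choose polynomial
classes $f_{A'}\in H^*(A',k)$ of a common degree with nonzero norms,
and let $h$ be the sum of their transfers. Then $h\mathcal K=0$ by
Frobenius reciprocity, and $h$ restricts to a nonzero polynomial on
every $A'$. By \cite{Q}, $H^*(E_r,k)/(h)$ has Krull dimension at most
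$r$. Since $\mathcal K$ is a finitely generated module over this ring,
$\dim\mathcal K^n=O(n^{r-1})$.
\end{proof}

\end{document}
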